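# A short construction of an open proximal extension in which every point is multiply minimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ouyang constructed a minimal subshift that is a non-trivial open proximal extension of its maximal equicontinuous factor and in which every point is multiply minimal. We give a short, self-contained proof of their theorem. The construction repeats one operation: choose a long random word and allow any two of its letters to be changed. It works over any infinite odometer, and it makes every point of $X^d$, on or off the diagonal, minimal for $\sigma\times\sigma^2\times\dots\times\sigma^d$.

## 1. Introduction

A point of a compact dynamical system $(X,T)$ is *minimal* if its orbit closure is minimal. Equivalently, its return times to each neighbourhood have bounded gaps [3]. A point $x$ is *multiply minimal* if $(x,\dots,x)$ is minimal for $T\times T^2\times\dots\times T^d$ for every $d$. A factor map is *proximal* if any two points $x,x'$ of the same fibre satisfy $\liminf_{n\to+\infty}\operatorname{dist}(T^nx,T^nx')=0$.

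### Previous results

Furstenberg [2] asked whether multiply minimal points always exist. Every point is multiply minimal in a distal system and, by Auslander and Markley [1], in a doubly minimal system. Huang, Shao and Ye [5] found a minimal system with no multiply minimal point. They also asked whether a minimal, non-trivial, open proximal extension of an equicontinuous system can have every point $(x,x)$ minimal for $T\times T^2$.

Lin and Ouyang [6, Theorem 1.2] answered this question. They constructed a minimal subshift of $\{0,1,2\}^{\mathbb N}$ that is an open proximal extension of its maximal equicontinuous factor and in which every point is multiply minimal. The factor is an odometer and all fibres are infinite.

To my knowledge theirs is the only earlier proof. It derives a combinatorial lemma from Oprocha's doubly minimal subshifts [7] and the Auslander–Markley theorem. It then builds a hierarchy of marker, prefix and suffix words, and checks recurrence and openness by case analysis.

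### The theorem

Write $(\sigma x)(n)=x(n+1)$ and $\sigma_d=\sigma\times\sigma^2\times\dots\times\sigma^d$. An *infinite odometer* is a group $Y=\varprojlim\mathbb Z/n_j\mathbb Z$ with the map $y\mapsto y+1$, where $1=n_0<n_1<\cdots$ and $n_j\mid n_{j+1}$. Passing to a subsequence of $(n_j)$ does not change $Y$.

**Theorem.** *For every infinite odometer $Y$ there are a minimal subshift $X\subset\{0,1\}^{\mathbb Z}$ and a factor map $\pi:X\to Y$ such that:*

1. *$\pi$ is open and proximal, all its fibres are infinite, and $Y$ is the maximal equicontinuous factor of $X$;*
2. *for every $d\ge1$, every point of $X^d$ is $\sigma_d$-minimal. In particular, every point of $X$ is multiply minimal.*

*The same holds with a one-sided subshift of $\{0,1\}^{\mathbb N}$ in place of $X$.*

### What is new

The main contribution is the proof, which is complete in Sections 2 and 3.

- One union bound replaces the theorems on doubly minimal systems and the lemmas derived from them.
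- There are no markers, prefix words or suffix words. The property that gives recurrence also shows that points split into blocks in only one way.
- Since no position in a block is special, openness needs no case analysis.

The statement is also stronger than that of [6]: the odometer is arbitrary, the alphabet is binary, and part 2 covers all of $X^d$. Section 4, which is not needed for the theorem, shows that the entropy can be made arbitrarily close to $\log2$.

From [6] I keep the idea that boundedly many alterations in each block can give openness and proximality without destroying recurrence. Hierarchical block constructions are classical; see Hahn and Katznelson [4]. The use of randomness in such constructions is familiar from Ornstein [8] and Weiss [9].

## 2. A ball around a random word

An *interval* is a finite set of consecutive integers. Given a set $W\subset B^L$ of words of length $L$, write $W^{\mathbb Z}$ for the set of $z\in B^{\mathbb Z}$ such that $z|_{[nL,(n+1)L)}\in W$ for all $n\in\mathbb Z$.

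**Lemma.** *Let $B$ be an alphabet with $q\ge2$ letters, and let $r\ge1$. For every sufficiently large $L$ there is a set $W\subset B^L$ with the following properties.*

**(A)** *Any two words of $W$ agree in at least one position.*

**(B)** *For all $n\in\mathbb Z$ and $u,v\in B$, some $z\in W^{\mathbb Z}$ has $z(n)=u$ and $z(n+1)=v$.*

**(C)** *Let $1\le s\le r$. For $1\le j\le s$ let $z_j\in W^{\mathbb Z}$, $u_j\in B$, $a_j\in\{1,\dots,r\}$ and $b_j\in\mathbb Z$, where the pairs $(a_j,\ b_j\bmod L)$ are distinct. Then every interval of length $L$ contains an $m$ such that*
$$z_j(a_jm+b_j)=u_j\qquad(1\le j\le s).$$

**Proof.** Let $L\ge5$. Choose $c\in B^L$ uniformly at random and put
$$W=\{w\in B^L:\ w\text{ differs from }c\text{ in at most two positions}\}.$$
Two words of $W$ differ in at most four positions, so (A) holds. Property (B) is immediate. We show that (C) holds with probability tending to $1$ as $L\to\infty$.

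*There are polynomially many conditions.* It is enough to treat the interval $[0,L)$, because replacing each $b_j$ by $b_j+a_jm_0$ keeps the pairs distinct. After shifting each $z_j$ by a multiple of $L$, we may also assume $0\le b_j<L$. Then only the coordinates of $z_j$ in $[0,(r+1)L)$ matter.

Identify $B$ with $\mathbb Z/q\mathbb Z$. Then $W=c+E$, where $E$ is the set of words with at most two non-zero letters, and $|E|\le(qL)^2$. Extend $c$ periodically. On the relevant coordinates we have $z_j=c+e_j$, where $e_j$ is a concatenation of $r+1$ words of $E$. So (C) asks that each system
$$c(a_jm+b_j)=u_j-e_j(a_jm+b_j)\qquad(1\le j\le s)\tag{1}$$
have a solution $m\in[0,L)$. The data $(a_j,b_j,u_j,e_j)_{j\le s}$ range over a set that does not depend on $c$. Its size is at most $r\,(rLq|E|^{r+1})^r$, which is bounded by a polynomial in $L$.

*Each condition fails with exponentially small probability.* Fix one system (1). For $m\in[0,L)$ let
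$$S_m=\{a_jm+b_j\bmod L:\ 1\le j\le s\}.$$
A congruence $am\equiv b\pmod L$ with $0<|a|\le r$ has at most $r$ solutions in $[0,L)$. Since the pairs $(a_j,\ b_j\bmod L)$ are distinct, it follows that $|S_m|=s$ for all but at most $r^3$ values of $m$. It also follows that a given $S_m$ meets $S_{m'}$ for at most $r^3$ values of $m'$, including $m$ itself. We can therefore choose greedily at least $(L-r^3)/r^3$ values of $m$ whose sets $S_m$ have size $s$ and are pairwise disjoint.

Each chosen $m$ solves (1) with probability $q^{-s}\ge q^{-r}$. These events involve disjoint sets of coordinates of $c$, so they are independent. Hence (1) has no solution with probability at most
$$(1-q^{-r})^{L/r^3-1}.$$
The sum of this bound over polynomially many systems tends to $0$. ∎

## 3. Proof of the theorem

Start with $W_0=\{0,1\}$ and $p_0=1$. Given a set $W_k$ of binary words of length $p_k$, apply the lemma with
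$$B=W_k,\qquad r=k+2,\qquad L=L_k=p_{k+1}/p_k\ge5,$$
where $p_{k+1}$ is a sufficiently large term of the sequence $(n_j)$ defining $Y$. Call the resulting set $W_{k+1}$, and read its elements as binary words of length $p_{k+1}$. Then $Y=\varprojlim\mathbb Z/p_k\mathbb Z$, and we write its points as $y=(y_k)$. By (B), $|W_{k+1}|\ge|W_k|^2$, so $|W_k|\to\infty$.

The compact sets $C_k=W_k^{\mathbb Z}\subset\{0,1\}^{\mathbb Z}$ satisfy $C_{k+1}\subset C_k$ and $\sigma^{p_k}C_k=C_k$. Define the subshift
$$X=\bigcap_{k\ge0}\ \bigcup_{t\in\mathbb Z/p_k\mathbb Z}\sigma^tC_k .$$

A point of $\sigma^tC_k$ is a concatenation of words of $W_k$, which we call its *$k$-blocks*. For $z\in C_k$ write $z[n]_k=z|_{[np_k,(n+1)p_k)}$. As $z$ ranges over $C_{k+1}$, the sequences $n\mapsto z[n]_k$ are exactly those to which (B) and (C) refer.

**Step 1: the factor map.** We claim that if $z$ and $\sigma^tz$ both lie in $C_k$, then $p_k\mid t$. This is trivial for $k=0$. Assume it for $k$, and let $z$ and $z'=\sigma^tz$ lie in $C_{k+1}$. Then $t=bp_k$ for some integer $b$, and
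$$z[m+b]_k=z'[m]_k\quad\text{for all }m.$$
If $L_k\nmid b$, then (C), with the pairs $(1,b)$ and $(1,0)$, gives an $m$ for which the two sides are different words of $W_k$. So $L_k\mid b$, which proves the claim.

Thus the compact sets $\sigma^tC_k$, $t\in\mathbb Z/p_k\mathbb Z$, are pairwise disjoint. Each $x\in X$ lies in $\sigma^{y_k}C_k$ for a unique residue $y_k$, which is a locally constant function of $x$. These residues are compatible because $C_{k+1}\subset C_k$. So $\pi(x)=(y_k)$ defines a continuous map $X\to Y$ with $\pi(\sigma x)=\pi(x)+1$. It is onto, because
$$\pi^{-1}(y)=\bigcap_k\sigma^{y_k}C_k\tag{2}$$
is a decreasing intersection of non-empty compact sets.

**Step 2: minimality and multiple minimality.** A word of length at most $p_k$ that occurs in $X$ is a subword of $uv$ for some $u,v\in W_k$. By (C), with the pairs $(1,0)$ and $(1,1)$, the word $uv$ occurs with bounded gaps in every point of $C_{k+1}$, and hence in every point of $X$. So $X$ is minimal.

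Now let $x_1,\dots,x_d\in X$ and let $I$ be an interval. Choose $k$ with $p_k\ge|I|$ and $k+2\ge2d$. Write $x_i=\sigma^{t_i}z_i$ with $z_i\in C_{k+1}$, and choose integers $b_i$ with
$$I+t_i\subset[\,b_ip_k,\ (b_i+2)p_k).$$
Apply (C) with the $2d$ pairs $(i,b_i)$ and $(i,b_i+1)$. Every interval of length $L_k$ contains an $m$ such that
$$z_i[im+b_i]_k=z_i[b_i]_k,\qquad z_i[im+b_i+1]_k=z_i[b_i+1]_k\qquad(1\le i\le d).$$
For such an $m$, the point $\sigma^{imp_k}x_i$ agrees with $x_i$ on $I$ for every $i$. So the $\sigma_d$-return times of $(x_1,\dots,x_d)$ to each neighbourhood have bounded gaps. This proves part 2.

**Step 3: proximality.** Two points of the same fibre are cut into $(k+1)$-blocks at the same places. By (A), they agree on an entire $k$-block inside each of these. So they agree on arbitrarily long intervals arbitrarily far to the right, and $\pi$ is proximal.

A factor map onto an equicontinuous system identifies proximal points, so it factors through $\pi$. Since $Y$ is equicontinuous, it is the maximal equicontinuous factor.

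**Step 4: openness and infinite fibres.** Both follow from this observation.

> $(*)$ Let $y\in Y$ and $x\in\sigma^{y_k}C_k$, and let $I$ be an interval with $|I|\le p_k$. Then some point of $\pi^{-1}(y)$ agrees with $x$ on $I$.

Indeed, $I$ is covered by two consecutive $k$-blocks of $x$. The points of $\sigma^{y_{k+1}}C_{k+1}$ are cut into $k$-blocks at the same places as $x$, and by (B) one of them agrees with $x$ on these two blocks. Repeating the argument, we find for every $j\ge k$ a point of $\sigma^{y_j}C_j$ that agrees with $x$ on $I$. Compactness and (2) give $(*)$.

Let $x\in X$, and let $U$ be the set of points of $X$ that agree with $x$ on an interval $I$. Choose $k$ with $p_k\ge|I|$. By $(*)$, $\pi(U)$ contains $\{y:y_k=\pi(x)_k\}$, which is a neighbourhood of $\pi(x)$. So $\pi$ is open.

Next fix $y$ and $k$, and let $I\subset\mathbb N$ be an interval occupied by a $k$-block in the points of $\sigma^{y_k}C_k$. By $(*)$, every word of $W_k$ appears on $I$ in some point of $\pi^{-1}(y)$. Since $|W_k|\to\infty$, the fibre is infinite. This proves part 1.

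**Step 5: the one-sided version.** Let $P(x)=x|_{\mathbb N}$ and $X^+=P(X)$. Two points with the same image under $P$ are proximal, so they have the same image in $Y$. Hence $\pi=\pi^+\circ P$ for a factor map $\pi^+:X^+\to Y$. This map is open, because $\pi^+(U)=\pi(P^{-1}U)$. Its fibres are infinite, because the last interval in Step 4 was taken inside $\mathbb N$. Factor maps preserve minimal systems, minimal points and proximal pairs, so the remaining assertions pass to $X^+$. ∎

## 4. Supplement: large entropy

Entropy is not part of the theorem in [6], but the authors remark that their example has positive entropy. We can arrange this too, using wildcards as they do.

**Proposition.** *The subshift in the theorem can be chosen with topological entropy arbitrarily close to $\log2$.*

**Proof.** Let $0<\varepsilon<1$. We first show that, for all large $L$, the set $W$ in the lemma can be chosen with $|W|\ge|B|^{(1-\varepsilon)L}$.

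Enlarge $B$ to an alphabet $B'$ with $|B|/|B'|<\varepsilon$, and call the new letters *wildcards*. Run the proof of the lemma over $B'$, obtaining a random word $c$ and the ball $W'$ around it. With probability tending to $1$, the set $W'$ satisfies (C) and, by the law of large numbers, $c$ has between $5$ and $\varepsilon L$ non-wildcard positions. Fix such a $c$.

Let $W\subset B^L$ consist of all words obtained from a word of $W'$ by replacing each occurrence of a wildcard by an arbitrary letter of $B$. Letters of $B$ are left in place, so (B) and (C) pass from $W'$ to $W$. Any two words of $W'$ both agree with $c$ at some non-wildcard position of $c$, which gives (A). The word $c$ alone yields at least $|B|^{(1-\varepsilon)L}$ words of $W$.

Section 3 used only (A), (B) and (C), so we may use these sets, with $\varepsilon=\varepsilon_k$ at stage $k$. Then
$$\frac{\log|W_k|}{p_k}\ \ge\ (\log2)\prod_{j<k}(1-\varepsilon_j).$$
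By Step 4, every word of $W_k$ occurs in $X$. Hence $h_{\rm top}(X)\ge(\log2)\prod_j(1-\varepsilon_j)$, and the product can be made arbitrarily close to $1$. The subshift $X^+$ has the same language, and so the same entropy. ∎
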